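# Private Matchings and Allocations Without Identical Copies

Claude

*Autonomous unpublished manuscript*

## Abstract

Hsu, Huang, Roth, Roughgarden and Wu showed that goods can be allocated almost optimally under joint differential privacy when every good has many identical copies. We drop this assumption and characterize, market by market, the welfare that joint privacy allows.

Let $\mathrm{OPT}_s$ be the largest expected welfare of a random allocation in which no agent receives any particular good with probability above $1/s$. For matchings, we give a polynomial-time $(\varepsilon,\delta)$-jointly private algorithm with expected welfare $\mathrm{OPT}_s-\alpha n$, where $s=O(\log(1/\delta)/(\alpha\varepsilon)^2)$ is independent of the size of the market. Its output is always feasible, with one copy of each good, and the dependence of $s$ on $\varepsilon$ and $\delta$ is optimal. We extend the algorithm to gross substitutes valuations. Conversely, on every market, every anonymous jointly private algorithm has expected welfare at most $\mathrm{OPT}_{\Omega(1/\varepsilon)}$.

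It follows that gross substitutes markets can be allocated privately with vanishing loss if and only if they have near-optimal allocations that are arbitrarily well spread. This cannot be achieved in the billboard model: there are markets on which our algorithm matches almost all $n$ agents and every billboard algorithm matches $O(\log n)$.

## 1 Introduction

Suppose that $k$ goods are to be assigned to $n$ agents, and that agent $i$ has a confidential value $v_{ij}\in[0,1]$ for good $j$. We want a matching of large total value. Since an agent's assignment must reflect her values, the appropriate notion of privacy is *joint differential privacy* [KPRU14]. It requires that the assignments of all the other agents, taken together, reveal little about her.

Hsu et al. [HHRRW16] solved this problem, and its generalization to gross substitutes valuations, when each good has polylogarithmically many identical copies. They also exhibited markets with few copies on which every jointly private algorithm loses a constant fraction of the welfare. Later work on near-optimal private allocation has kept the assumption of large supply.

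Apartments, jobs and taxi rides do not come in identical copies. Which markets of this kind can be allocated privately? We show that what matters is *thickness*: the market should have many different good allocations.

Call a random allocation *$s$-spread* if each agent receives each particular good with probability at most $1/s$. Let $\mathrm{OPT}_s$ be the best expected welfare of such an allocation. For matchings and integer $s$, this is the best average weight of $s$ pairwise edge-disjoint matchings.

If every good has $s$ copies, then a matching market has $\mathrm{OPT}_s=\mathrm{OPT}$. The same holds if the agents' acceptable goods form any regular bipartite graph of degree at least $s$, although no two goods need be interchangeable and the graph itself is secret. We prove that $\mathrm{OPT}_s$ governs jointly private welfare from both above and below.

### 1.1 Our Techniques and Results

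An algorithm is *anonymous* if it ignores the agents' names. A statement about a single market needs such a condition, since otherwise an algorithm could have that market's optimal allocation built in.

**Theorem (Informal).** *Fix any gross substitutes market with $n>1/\varepsilon$ agents, and let $\delta\le\varepsilon^2$. The best expected welfare $W$ that an anonymous $(\varepsilon,\delta)$-jointly private algorithm can achieve on this market satisfies*
$$\mathrm{OPT}_{C_\alpha\log(1/\delta)/\varepsilon^2}-\alpha(n+k)\ \le\ W\ \le\ \mathrm{OPT}_{1/(9\varepsilon)},$$
*where $C_\alpha$ depends only on $\alpha$. A single algorithm attains the left side on all markets, in polynomial time for fixed $\alpha$. For matchings, $C_\alpha=O(1/\alpha^2)$ and the loss is $\alpha n$.*

In particular, a sequence of markets admits vanishing loss at every fixed privacy level exactly when $\mathrm{OPT}_s$ is asymptotically $\mathrm{OPT}$ for every fixed $s$ (Corollary 5.2). The factor $\log(1/\delta)/\varepsilon^2$ on the left cannot be improved (Theorem 5.3).

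Hsu et al. asked how far joint privacy reaches beyond the *billboard model*, in which each agent computes her output from her own data and a differentially private public signal. For matchings, the gap is nearly as large as it could be.

**Theorem (Informal).** *Fix $\varepsilon$ and $\alpha$, and let $\delta$ and the permitted probability of an infeasible output be $n^{-2}$. On a sparse random market, our algorithm has expected welfare $(1-\alpha-o(1))n$, while every billboard algorithm has expected welfare $O(\log n)$.*

Our algorithm has two stages. The first computes prices by noisy dual gradient descent, following [HHRW16]. We restrict each agent to demanding a spread lottery. Her demand then has Euclidean norm at most $1/\sqrt s$, so the noise needed per good is much less than one unit of supply.

The main difficulty is the second stage, which turns the fractional solution into a matching. Independent rounding causes a constant fraction of collisions, and an agent who loses a collision learns about the winner. We instead sample the whole matching from a monomer–dimer distribution whose weights depend on the private fractional solution. The effect of one agent on everyone else is then an explicit function of a few linear statistics of the unmatched vertices. Negative correlation makes these statistics concentrate on every input, which gives privacy. A maximum principle and a convexity argument show that the marginals are nearly correct.

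For gross substitutes valuations, we use the matroid structure of demand sets to replace each agent by a bounded number of unit-demand agents.

### 1.2 Related Work

Differential privacy is due to Dwork et al. [DMNS06]. After [HHRRW16], jointly private allocation was extended to separable convex programs [HHRW16, CLRRW16] and to packing with nearly optimal supply [HZ18]. These are billboard algorithms and need large supply. Dinitz et al. [DLLZ25] treat general graphs under edge privacy, giving each vertex a shortlist of logarithmically many partners. They list the private choice of an actual matching as a further direction. Hu, Nguyen and Rahimian [HNR26] study one-to-one matching under the different notion of metric privacy.

The algorithm of [HHRRW16] has $\delta=0$ and a high-probability welfare guarantee, and its supply is linear in $1/\varepsilon$. Ours has $\delta>0$ and a guarantee in expectation. Theorem 5.3 shows that without identical copies, both $\delta>0$ and the quadratic dependence on $1/\varepsilon$ are necessary.

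Aliakbarpour et al. [ABSSU24] separated joint privacy from the billboard model, using learning problems that they introduced for the purpose. Our separation concerns matching itself.

The monomer–dimer model and its alternating-path arguments go back to Heilmann and Lieb [HL72]. Kahn and Kayll [KK97] and Kahn and Kim [KK98] established approximate independence and estimates of marginals, and Lemma 3.6 is in their spirit. Yoshida and Zhang [YZ25] use the same model to obtain matchings that change little in Hamming distance when an edge is deleted. That property does not give joint privacy, since a single changed assignment can expose an agent.

Theorem 5.3 adapts the fingerprinting method [Tar08, BUV14], together with the duplication of records used by Steinke and Ullman [SU16]. The use of spy agents comes from [HHRRW16].

## 2 Preliminaries

### 2.1 The Allocation Problem

A market has $n$ agents and $k$ goods, with **one copy of each good**. Agent $i$ has a valuation $v_i:2^{[k]}\to[0,1]$ with $v_i(\emptyset)=0$. An allocation consists of disjoint bundles $S_1,\dots,S_n$, and its welfare is $\sum_i v_i(S_i)$. The maximum welfare is $\mathrm{OPT}$. For $p\in\mathbb R^k$ we write $p(S)=\sum_{j\in S}p_j$.

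**Definition 2.1.** For real $s\ge1$, a random allocation is *$s$-spread* if $\Pr[j\in S_i]\le1/s$ for all $i,j$. We write $\mathrm{OPT}_s$ for the largest expected welfare of an $s$-spread allocation.

A valuation is *unit demand* if $v_i(S)=\max_{j\in S}v_{ij}$. In that case, integrality of the bipartite matching polytope shows that $\mathrm{OPT}_s$ is the maximum of $\sum v_{ij}x_{ij}$ over fractional matchings with all $x_{ij}\le1/s$. For integer $s$, integrality of bipartite $s$-matchings and König's edge-coloring theorem give the description by disjoint matchings.

A valuation is *gross substitutes* [KC82] if the following holds for all real price vectors $p\le p'$. Whenever $S$ maximizes $v(S)-p(S)$, some maximizer at $p'$ contains every good of $S$ whose price is unchanged. We use only one consequence of this condition [FY03, Mur03].

**(GS)** For every $\omega\in\mathbb R^k$ and $r\le k$, the sets maximizing $v(S)-\omega(S)$ among sets of size $r$ are the bases of a matroid.

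Running times count value queries, real arithmetic and Gaussian samples at unit cost. Unless stated otherwise, $\alpha,\varepsilon,\delta\in(0,1/2]$ and algorithms must always output disjoint bundles.

### 2.2 Differential Privacy Preliminaries

Write $P\approx_{\varepsilon,\delta}Q$ if $P(E)\le e^\varepsilon Q(E)+\delta$ and $Q(E)\le e^\varepsilon P(E)+\delta$ for all events $E$.

An algorithm is *$(\varepsilon,\delta)$-differentially private* if this relation holds between its output distributions on inputs that differ in one agent. It is *$(\varepsilon,\delta)$-jointly private* if, for inputs that differ only in agent $i$, the relation holds between the joint distributions of the outputs to the agents other than $i$.

We use three standard facts [DR14, BS16].

* **Group privacy.** If $P_0\approx_{\varepsilon,\delta}P_1\approx_{\varepsilon,\delta}\dots\approx_{\varepsilon,\delta}P_r$, then $P_0(E)\le e^{r\varepsilon}(P_r(E)+r\delta)$.
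* **Composition.** Privacy parameters add under adaptive composition.
* **Gaussian noise.** Suppose $T$ adaptively chosen vector queries of $\ell_2$-sensitivity $\Delta$ are answered with noise $N(0,\sigma^2I)$. The answers are $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-differentially private, where $\rho=T\Delta^2/(2\sigma^2)$.

An algorithm is *anonymous* if permuting the agents' inputs permutes its output distribution in the same way. Renaming the agents uniformly at random makes any algorithm anonymous and preserves joint privacy.

### 2.3 The Monomer–Dimer Distribution

Given a bipartite graph with *activities* $\lambda_e\ge0$, the monomer–dimer distribution picks a matching $M$ with probability proportional to $\prod_{e\in M}\lambda_e$. If all $\lambda_e\le1$, it can be sampled within total variation distance $\zeta$ in time polynomial in the input size and $\log(1/\zeta)$ [JS89].

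Let $F_u$ be the indicator that vertex $u$ is *free* (unmatched), and let $f_u=\mathbb EF_u$. For a vertex set $U$, let $f_u^U$ be the same probability after $U$ is deleted. Equivalently, it is the probability that $u$ is free given that all of $U$ is free. Appendix A proves the following lemma by the classical switching argument.

**Lemma 2.2.** *Let $u\ne z$ be vertices.*

1. *If $u$ and $z$ are on opposite sides then $f_u^z\ge f_u$. If they are on the same side then $f_u^z\le f_u$.*
2. *We have $|1/f_u^z-1/f_u|\le\max_{e\ni u}\lambda_e$.*
3. *If the numbers $\theta_u$ are supported on one side and all have the same sign, then $\mathbb E\,e^{\sum_u\theta_uF_u}\le\prod_u\mathbb E\,e^{\theta_uF_u}$.*

## 3 Private Max-Weight Matching

### 3.1 Overview of the Algorithm

Both stages use a spread parameter $s$ and an accuracy parameter $\beta\in(0,1/2]$. Throughout this section,
$$\tau=\frac1{\beta^2s}.$$

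A *$(b,s)$-lottery* is a distribution on bundles of size at most $b$ that contains each good with probability at most $1/s$. Matchings need only $b=1$. In that case an agent's best lottery is found by filling up her best goods greedily, using only goods of positive utility. We describe the first stage for general $b$ so that Section 4 can reuse it.

> **Prices$(b,s,\beta)$.** Set $T=\lceil n^2/\beta^2\rceil$, $\eta=1/(\beta T)$ and $p^1=0$. For $t=1,\dots,T$:
>
> 1. Each agent $i$ picks a $(b,s)$-lottery $\pi_i^t$ maximizing $\mathbb E[v_i(S)-p^t(S)]$, with a fixed rule for ties.
> 2. Let $y_j^t=\sum_i\Pr_{\pi_i^t}[j\in S]$.
> 3. Draw independent $\xi_j^t\sim N(0,\beta^2T)$ and set $p_j^{t+1}=\big(p_j^t+\eta(y_j^t-1+\xi_j^t)\big)_+$.

The second stage takes an *$s$-request*. This is a matrix $x$ with one column per good, entries in $[0,1/s]$, and row sums at most $1$. Its column sums are unrestricted, because privacy must hold even when the prices fail to clear the market.

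> **Round$(x,\beta)$.**
>
> 1. Let $y_j=\sum_ix_{ij}$, $\ m_j=\max(1,y_j)$ and $w_{ij}=(1-\beta)x_{ij}/m_j$.
> 2. For every row or good $u$, let $a_u=1-\sum_{e\ni u}w_e$.
> 3. Output a matching from the monomer–dimer distribution with activities $\lambda_{ij}=w_{ij}/(a_ia_j)$.

Every $a_u$ is at least $\beta$, so every activity is at most $\tau$. To motivate the activities, suppose that each vertex $u$ were free with probability $a_u$, independently. Then edge $ij$ would appear with probability $\lambda_{ij}a_ia_j=w_{ij}$.

> **SpreadMatch$(\alpha,\varepsilon,\delta)$.** Set $\beta=\alpha/10$ and $s=C\ln(1/\delta)/(\alpha\varepsilon)^2$, for a large absolute constant $C$. Run Prices$(1,s,\beta)$ and let $\bar x_{ij}=\frac1T\sum_t\pi_i^t(\{j\})$. Output Round$(\bar x,\beta)$, sampled within total variation distance $\zeta=\beta\delta/(sn)$.

### 3.2 Privacy Analysis

**Lemma 3.1.** *If $\tau\le\varepsilon^2/(1024\ln(16/\delta))$, then Round is $(\varepsilon,\delta)$-jointly private with respect to the rows of an $s$-request.*

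*Proof.* Fix a request $x$ and a row $i$. Let $x^0$ be $x$ with row $i$ set to zero, and give a superscript $0$ to quantities computed from $x^0$. Let $P$ and $Q$ be the distributions of the matching on the rows other than $i$, under $x$ and $x^0$ respectively. Then $Q$ is a monomer–dimer distribution. All expectations below are under $Q$.

*The likelihood ratio.* Put
$$c_j=m_ja_j=\max\{1-(1-\beta)y_j,\ \beta y_j\}.$$
This is at least $\beta$ and is $1$-Lipschitz in $y_j$. Multiply the weight of every matching by $\prod_la_l\prod_jc_j$. This shows that Round picks $M$ with probability proportional to
$$\prod_{lj\in M}(1-\beta)x_{lj}\prod_{\text{free rows }l}a_l\prod_{\text{free goods }j}c_j .$$
Now sum over the possible assignments of row $i$. The distributions $P$ and $Q$ have the same support, and on it
$$\frac PQ\ \propto\ \exp\Big(\sum_{u\ne i}g_uF_u\Big)\cdot\Big(a_i+\sum_j\frac{(1-\beta)x_{ij}}{c_j}F_j\Big).\tag{1}$$
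Here $g_l=\ln(a_l/a_l^0)$ for rows $l\ne i$, and $g_j=\ln(c_j/c_j^0)$ for goods.

Let $U=\sum_{u\ne i}g_u(F_u-f_u)$, and let $X$ be the second factor of (1) divided by its mean. Then $P/Q=R/\mathbb ER$, where $R=e^UX$.

*Concentration of $U$.* For goods, $|g_j|\le x_{ij}/\beta$, so $\sum_jg_j^2\le\tau$. For rows $l\ne i$,
$$0\le a_l-a_l^0=(1-\beta)\sum_jx_{lj}\Big(\frac1{m_j^0}-\frac1{m_j}\Big)\le\sum_j\frac{x_{lj}x_{ij}}{m_j^0}.$$
The right side is at most $1/s$, and its sum over $l\ne i$ is at most $1$. Since $0\le g_l\le(a_l-a_l^0)/\beta$, we get $\sum_lg_l^2\le\tau$.

Split $U$ into three sums: over rows, over goods with $g_j\ge0$, and over goods with $g_j<0$. Lemma 2.2(3) and Hoeffding's lemma apply to each sum. By Hölder's inequality, for all real $\theta$,
$$\mathbb Ee^{\theta U}\le\exp\Big(\tfrac38\theta^2\sum_ug_u^2\Big)\le e^{\theta^2\tau}.\tag{2}$$

*Concentration of $X$.* The second factor of (1) has mean at least $a_i\ge\beta$. Hence $X-1=\sum_jh_j(F_j-f_j)$, where $0\le h_j\le\tau$ and $\sum_jh_jf_j\le1$. By Lemma 2.2(1), $\operatorname{Var}X\le\tau$. By Lemma 2.2(3), for $|\theta|\le1/\tau$,
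$$\mathbb Ee^{\theta(X-1)}\le\exp\Big(\sum_jf_j(e^{\theta h_j}-1-\theta h_j)\Big)\le e^{\theta^2\tau}.\tag{3}$$

*The normalizing constant.* We have $\mathbb ER=\mathbb Ee^U+\mathbb E[(e^U-1)(X-1)]$. The first term lies in $[1,e^\tau]$. By (2) and Cauchy–Schwarz, the second has absolute value at most $\sqrt{(e^{4\tau}-1)\tau}\le3\tau$. So $|\mathbb ER-1|\le5\tau$.

*Conclusion.* Let $B$ be the event that $|U|>\varepsilon/8$ or $|X-1|>\varepsilon/8$. Outside $B$,
$$|\ln(P/Q)|\le3\varepsilon/8+10\tau\le\varepsilon/2 .$$
By (2) and (3), $Q(B)\le4e^{-\varepsilon^2/(256\tau)}$. By Hölder's inequality,
$$P(B)\le\frac{(\mathbb EX^2)^{1/2}(\mathbb Ee^{4U})^{1/4}}{\mathbb ER}\,Q(B)^{1/4}\le2\,Q(B)^{1/4}.$$
Both $P(B)$ and $Q(B)$ are therefore at most $4e^{-\varepsilon^2/(1024\tau)}\le\delta/4$, so $P\approx_{\varepsilon/2,\delta/4}Q$. The distribution $Q$ does not depend on row $i$. Comparing any two values of that row through $Q$ proves the lemma. ∎

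**Theorem 3.2.** *SpreadMatch$(\alpha,\varepsilon,\delta)$ is $(\varepsilon,\delta)$-jointly private.*

*Proof.* The vector of marginals of a $(b,s)$-lottery is nonnegative and has squared norm at most $b/s$. So for fixed $p^t$, the vector $y^t$ has $\ell_2$-sensitivity at most $\sqrt{2b/s}$. The prices are computed from the vectors $y^t+\xi^t$, and the Gaussian bound applies with $\rho=b\tau$. For $b=1$ and large $C$, the price sequence is $(\varepsilon/2,\delta/3)$-differentially private.

For a fixed price sequence, changing $v_i$ changes only row $i$ of $\bar x$. By Lemma 3.1, the other agents' assignments are then $(\varepsilon/2,\delta/3)$-close. Compose the two stages. Approximate sampling adds at most $(1+e^\varepsilon)\zeta\le\delta/3$ to the second parameter. ∎

### 3.3 Utility Analysis

**Theorem 3.3.** *On every unit-demand market, SpreadMatch$(\alpha,\varepsilon,\delta)$ runs in polynomial time and always outputs a matching. Its expected welfare is at least $\mathrm{OPT}_s-\alpha n$, where*
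$$s=O\!\left(\frac{\log(1/\delta)}{\alpha^2\varepsilon^2}\right).$$
*If all values are $0$ or $1$, its expected welfare is at least $(1-\alpha)\mathrm{OPT}_s$.*

The proof uses two lemmas about Prices and one about Round. Define the average demand and average value
$$\bar y_j=\frac1T\sum_ty_j^t,\qquad V=\frac1T\sum_t\sum_i\mathbb E_{\pi_i^t}[v_i(S)].$$

**Lemma 3.4.** *For every $s$-spread allocation $S^*$ with bundles of size at most $b$,*
$$\mathbb EV\ge\mathbb E\sum_iv_i(S_i^*)-\beta\,\mathbb E\sum_i|S_i^*| .$$

*Proof.* Fix a good and omit its subscript. The update rule gives
$$(p^{t+1})^2\le(p^t)^2+2\eta p^t(y^t-1+\xi^t)+\eta^2(y^t-1+\xi^t)^2 .$$
The noise $\xi^t$ is independent of $(p^t,y^t)$, and $\mathbb E(y^t-1+\xi^t)^2\le n^2+\beta^2T\le2\beta^2T$. Taking expectations and summing over $t$ gives
$$\frac1T\sum_t\mathbb E[p^t(1-y^t)]\le\beta.\tag{4}$$

Let $y_j^*\in[0,1]$ be the probability that $S^*$ allocates good $j$. The distribution of $S_i^*$ is a $(b,s)$-lottery, so the optimality of $\pi_i^t$ gives
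$$\mathbb E\sum_iv_i(S_i^*)-\sum_i\mathbb E_{\pi_i^t}[v_i(S)]\le\sum_jp_j^t(y_j^*-y_j^t)\le\sum_jy_j^*\,p_j^t(1-y_j^t).$$
Average over $t$ and apply (4). ∎

The next lemma bounds the excess demand for a good in proportion to its demand. This is why $s$ does not depend on $k$.

**Lemma 3.5.** *For every good $j$, $\ \mathbb E(\bar y_j-1)_+\le6\beta\,\mathbb E\bar y_j$.*

*Proof.* Omit the subscript $j$. Let $Y_t=y^1+\dots+y^t$ and $h_t=\mathbf 1[Y_t>t]$. The indicator $h_t$ is determined before $\xi^t$ is drawn, so $Z_t=\sum_{t'\le t}h_{t'}\xi^{t'}$ is a martingale.

If $h_t=1$ then $t<Y_T$, so $\sum_th_t\le Y_T=T\bar y$. By Doob's inequality, $Z^*=\max_t|Z_t|$ satisfies
$$\mathbb E(Z^*)^2\le4\,\mathbb EZ_T^2\le4\beta^2T^2\,\mathbb E\bar y .$$

Suppose that $\bar y>1$. Let $t_1$ be the last round with $y^{t}>0$. Then $p^{t_1}\le1$, because no optimal lottery uses a good of price above $1$. Let $t_0$ be the last time in $\{0,\dots,t_1-1\}$ with $Y_{t_0}\le t_0$. Then $h_t=1$ for $t_0<t<t_1$.

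The update rule gives $y^t-1\le(p^{t+1}-p^t)/\eta-\xi^t$. Hence
$$Y_T-T\le Y_{t_1}-t_1\le n+\sum_{t_0<t<t_1}(y^t-1)\le n+\frac1\eta+2Z^*\le2\beta T+2Z^* .$$
Thus $(\bar y-1)_+\le\mathbf 1[\bar y>1]\,(2\beta+2Z^*/T)$. Since $\Pr[\bar y>1]\le\mathbb E\bar y$, Cauchy–Schwarz bounds the expectation by $2\beta\,\mathbb E\bar y+4\beta\,\mathbb E\bar y$. ∎

**Lemma 3.6.** *Let $\tau\le1/8$. Let $M$ be the output of Round on an $s$-request, and let $\mu_e=\Pr[e\in M]$. Then:*

1. $\|\mu-w\|_1\le\beta\|w\|_1$.
2. *For every matching $N$ with at most $b$ edges, $\Pr[N\subseteq M]\ge(1-10b^2\tau)\prod_{e\in N}w_e$.*

*Proof.* Discard the edges with $w_e=0$, and put $\rho_u=f_u/a_u$. For an edge $e=uz$, define $\chi_e$ by
$$1+\chi_e=\frac{f_u^z}{f_u}=\frac{f_z^u}{f_z}.$$
Then
$$\mu_e=\lambda_e\Pr[u\text{ and }z\text{ are free}]=w_e\,\rho_u\rho_z(1+\chi_e).\tag{5}$$
By Lemma 2.2,
$$0\le\chi_e=f_u^z\Big(\frac1{f_u}-\frac1{f_u^z}\Big)\le f_u^z\max_{e'\ni u}\lambda_{e'}.$$
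This first gives $\chi_e\le\tau$, so $f_u^z\le2f_u$. The activities at $u$ are at most $\beta\tau/a_u$, so it also gives $\chi_e\le2\beta\tau\rho_u$.

We next show that every $\rho_u$ is close to $1$. Dividing $f_u+\sum_{e\ni u}\mu_e=1$ by $\rho_u$ yields
$$\frac1{\rho_u}=a_u+\sum_{e=uz}w_e\,\rho_z(1+\chi_e),\qquad\text{where }a_u+\sum_{e\ni u}w_e=1.\tag{6}$$
Let $\rho^*=\max(1,\max_u\rho_u)$ and $K=\rho^*(1+2\beta\tau\rho^*)$. By (6), $\rho_z\ge1/K$ for every $z$.

If $\rho^*>1$, apply (6) at a vertex attaining $\rho^*$. This gives $1/\rho^*\ge\beta+(1-\beta)/K$, and hence
$$1\ge\beta\rho^*+\frac{1-\beta}{1+2\beta\tau\rho^*}\ge\beta\rho^*+1-\beta-2\beta\tau\rho^* .$$
So $\rho^*\le1/(1-2\tau)$ in all cases. Using (6) once more, we obtain
$$\chi_e\le3\beta\tau,\qquad\rho_u\ge\frac{1-2\tau}{1+\tau}\ge1-3\tau.\tag{7}$$

For part 1, let $D=\|\mu-w\|_1$. Note that $\sum_{e\ni u}(\mu_e-w_e)=a_u-f_u$. By (5),
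$$\sum_e(\mu_e-w_e)\ln\frac{\mu_e}{w_e}=\sum_u(a_u-f_u)\ln\frac{f_u}{a_u}+\sum_e(\mu_e-w_e)\ln(1+\chi_e).$$
Every term of the sum over vertices is nonpositive, so the right side is at most $3\beta\tau D$. The left side is at least
$$\sum_e\frac{(\mu_e-w_e)^2}{\max(\mu_e,w_e)}\ge\frac{D^2}{\|w\|_1+D}.$$
Thus $D\le3\beta\tau(\|w\|_1+D)$, which gives $D\le\beta\|w\|_1$.

For part 2, $\Pr[N\subseteq M]$ equals $\prod_{e\in N}\lambda_e$ times the probability that all endpoints of $N$ are free. Expose these endpoints one at a time. For $|U|\le2b$, repeated use of Lemma 2.2(2) gives
$$1/f_u^U\le1/f_u+2b\tau\le(1+2b\tau)/f_u .$$
By (7),
$$\Pr[N\subseteq M]\ge\Big(\frac{1-3\tau}{1+2b\tau}\Big)^{2b}\prod_{e\in N}w_e\ge(1-10b^2\tau)\prod_{e\in N}w_e .\qquad∎$$

*Proof of Theorem 3.3.* For any request $x$, the first step of Round satisfies $w\le x$ and
$$\|x-w\|_1\le\beta\|x\|_1+\sum_j(y_j-1)_+.\tag{8}$$
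Apply this to $\bar x$, whose value is $V$. By Lemmas 3.5 and 3.6, the expected welfare is at least
$$\mathbb EV-8\beta\,\mathbb E\|\bar x\|_1-\zeta n .$$
We have $\|\bar x\|_1\le n$. For unit demand, $\mathrm{OPT}_s$ is attained with bundles of size at most one, so Lemma 3.4 gives $\mathbb EV\ge\mathrm{OPT}_s-\beta n$. The total loss is at most $10\beta n=\alpha n$.

Now let all values be $0$ or $1$. Agents request only goods of value $1$, so $\|\bar x\|_1=V$. We may also take $S^*$ to use only such goods, so $\mathbb EV\ge(1-\beta)\mathrm{OPT}_s$. Unless all values vanish, $\mathrm{OPT}_s\ge1/s$ and hence $\zeta n\le\beta\,\mathrm{OPT}_s$. The expected welfare is therefore at least $(1-10\beta)\mathrm{OPT}_s$. ∎

## 4 Extension to Gross Substitute Valuations

**Theorem 4.1.** *There is an $(\varepsilon,\delta)$-jointly private algorithm for gross substitutes valuations that always outputs an allocation and has expected welfare at least $\mathrm{OPT}_s-\alpha(n+k)$, where*
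$$s=\frac{C_\alpha\log(1/\delta)}{\varepsilon^2},\qquad C_\alpha=(1/\alpha)^{O(1/\alpha^2)} .$$
*It runs in polynomial time for each fixed $\alpha$.*

As in [HHRRW16], the loss for bundles is measured against the total number of goods as well as agents.

We would like to give each agent $b$ rows in Round, one for each good in her bundle. These rows are matched almost independently, and independent choices may produce a poor bundle. We therefore first split her lottery into pieces on which independent choices are safe.

A *product request with spread $s'$* is a list of $b$ vectors $x^1,\dots,x^b$. Each is either zero or a probability vector on goods with entries at most $1/s'$. To define its *value*, draw one good independently from each nonzero vector. The value is the expectation of $v$ on the resulting set, where outcomes with a repeated good count as zero.

**Lemma 4.2.** *Let $v$ be gross substitutes, and let $\pi$ be an optimal $(b,s)$-lottery at prices $p\ge0$. Let $\kappa\in(0,1)$ and $s'=\kappa^{b^2+1}s$. There is a random product request with spread $s'$ such that:*

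1. *$\mathbb E\sum_hx_j^h\le\Pr_\pi[j\in S]$ for every good $j$;*
2. *its expected value is at least $\mathbb E_\pi[v(S)]-3b^2\kappa$.*

*Proof.* By linear programming duality there are $\omega\ge p$ and a number $u$ such that $v(S)\le u+\omega(S)$ whenever $|S|\le b$, with equality on the support of $\pi$. It follows that $0\le u\le1$, and that $\omega_j\le1$ for each good used by $\pi$.

Fix a size $r\ge1$ that occurs in the support. By (GS), the $r$-sets with $v(S)=u+\omega(S)$ are the bases of a matroid. List each bundle in increasing order as $(e_1,\dots,e_r)$.

*Finding one piece.* Let $A$ be a nonempty set of $r$-bundles from the support. Let $L_h$ be the flat spanned by the $h$-th elements of the bundles in $A$. If some index $h$ and flat $L\not\supseteq L_h$ satisfy $\Pr_\pi[e_h\in L\mid A]\ge\kappa$, replace $A$ by its subset on which $e_h\in L$.

Each replacement lowers $\sum_h\operatorname{rank}(L_h)$. The process therefore stops within $b^2$ steps and retains at least a $\kappa^{b^2}$ fraction of the mass. Call the final set a *piece*.

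Draw $e_1',\dots,e_r'$ independently, where $e_h'$ has the distribution of $e_h$ conditioned on the piece. We claim that they form a base with probability at least $1-b\kappa$.

To see this, start with any base $(e_1,\dots,e_r)$ in the piece and replace its elements one at a time. Suppose that $(e_1',\dots,e_{h-1}',e_h,\dots,e_r)$ is a base. Let $L$ be the flat spanned by its elements other than $e_h$. Then $e_h\in L_h\setminus L$, so $e_h'\in L$ with probability less than $\kappa$. If $e_h'\notin L$, the replacement gives another base. This proves the claim.

The random variable $u+\sum_h\omega_{e_h'}$ has mean $\mathbb E_\pi[v(S)\mid\text{piece}]$ and is at most $b+1$. It equals $v(\{e_1',\dots,e_r'\})$ whenever these elements form a base. So the $r$ conditional marginals, padded with zero vectors, form a product request of value at least $\mathbb E_\pi[v(S)\mid\text{piece}]-2b^2\kappa$.

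*Splitting the lottery.* For each $r$, keep removing pieces while the remaining $r$-bundles have mass at least $\kappa$. Each piece has mass at least $\kappa^{b^2+1}$, so its conditional marginals are at most $1/s'$. The nonempty bundles left over have total mass at most $b\kappa$.

Choose each piece with probability equal to its mass, and choose the zero request otherwise. Both conclusions follow. ∎

> **SpreadAlloc$(\alpha,\varepsilon,\delta)$.** Set $b=\lceil2/\alpha\rceil$, $\beta=\alpha/(32b)$ and $\kappa=\alpha/(12b^2)$. For a large absolute constant $C$, set
> $$\tau'=\frac{\alpha\varepsilon^2}{Cb^2\ln(b/\delta)},\qquad s'=\frac1{\beta^2\tau'},\qquad s=s'\kappa^{-b^2-1}.$$
>
> 1. Run Prices$(b,s,\beta)$.
> 2. Each agent $i$ independently picks a uniform $t\in[T]$ and draws a product request from $\pi_i^t$ using Lemma 4.2.
> 3. Stack the $bn$ rows into an $s'$-request $x$. Sample Round$(x,\beta)$ within total variation distance $\zeta=\alpha\delta/9$.
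> 4. Give each agent the goods matched to her rows.

*Proof of Theorem 4.1.* The lotteries, matroids and flats can all be computed by enumerating sets of at most $b$ goods. So the running time is polynomial for fixed $\alpha$.

*Privacy.* As in Theorem 3.2, the prices are $(\varepsilon/2,\delta/3)$-differentially private, since $\rho=b/(\beta^2s)\le b\tau'$. Given the prices, the other agents' requests do not depend on $v_i$.

By Lemma 3.1, Round is $(\varepsilon/(2b),\delta/(6b))$-jointly private with respect to single rows. Change the $b$ rows of agent $i$ one at a time. By group privacy, the other agents' bundles are $(\varepsilon/2,\delta/3)$-close. Composition and the sampling error are handled as before.

*Welfare.* An allocation has at most $k/b$ bundles of size above $b$. Discard these bundles from an optimal $s$-spread allocation and apply Lemma 3.4. This gives
$$\mathbb EV\ge\mathrm{OPT}_s-k/b-\beta k .$$
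By Lemma 4.2, the product requests have expected total value at least $\mathbb EV-3b^2\kappa n$.

Condition on $x$, and consider an agent with nonzero rows $x^1,\dots,x^r$. Let $w^1,\dots,w^r$ be the corresponding rows of $w$. By Lemma 3.6(2), she receives each tuple $(j_1,\dots,j_r)$ of distinct goods with probability at least $(1-10b^2\tau')\prod_hw^h_{j_h}$. Moreover $w\le x$, and
$$\sum_{j_1,\dots,j_r}\Big(\prod_hx^h_{j_h}-\prod_hw^h_{j_h}\Big)=1-\prod_h\|w^h\|_1\le\sum_h\|x^h-w^h\|_1 .$$
Summing over agents, rounding loses at most $10b^2\tau'n+\|x-w\|_1$.

Given the prices, the column sum $y_j$ of $x$ is a sum of independent contributions in $[0,b/s']$, and its mean is at most $\bar y_j$. So its variance is at most $b\bar y_j/s'$. Also $\sum_j\bar y_j\le bn$. By (8), Lemma 3.5 and Cauchy–Schwarz,
$$\mathbb E\|x-w\|_1\le\beta bn+6\beta bn+b\sqrt{nk/s'}\le8\beta bn+\beta bk .$$
The total loss is at most
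$$(3b^2\kappa+10b^2\tau'+8\beta b+\zeta)\,n+(1/b+\beta+\beta b)\,k\le\alpha(n+k).\qquad∎$$

## 5 Lower Bounds

### 5.1 Joint Privacy Forces Spread

The first bound holds on every market and for every class of valuations. It applies even to an algorithm designed for the market in question.

**Theorem 5.1.** *Let $\varepsilon\le1/9$, $\delta\le\varepsilon^2$ and $n>1/\varepsilon$. Consider an anonymous $(\varepsilon,\delta)$-jointly private algorithm whose output, on every input, is feasible with probability at least $1-\varepsilon$. Count infeasible outputs as having zero welfare. Then its expected welfare on every market is at most $\mathrm{OPT}_{1/(9\varepsilon)}$.*

*Proof.* Fix a market, an agent $i$ and a good $j$, and let $r=\lfloor1/\varepsilon\rfloor$. Replace the valuations of $r$ other agents by $v_i$.

By anonymity, the $r+1$ identical agents each receive $j$ with the same probability $q$. At most one of them receives it in a feasible output, so $q\le1/(r+1)+\varepsilon\le2\varepsilon$.

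None of the $r$ changes was made to agent $i$, so group privacy applies to her output. In the original market,
$$\Pr[j\in S_i]\le e^{r\varepsilon}(q+r\delta)\le3e\varepsilon\le9\varepsilon .$$
Replacing infeasible outputs by the empty allocation thus gives a $1/(9\varepsilon)$-spread allocation. ∎

**Corollary 5.2.** *For a sequence of gross substitutes markets with $n+k\to\infty$, the following are equivalent.*

1. *For all fixed $\varepsilon,\delta>0$, there are $(\varepsilon,\delta)$-jointly private algorithms with expected welfare $\mathrm{OPT}-o(n+k)$ on these markets, however the agents are named.*
2. *For every fixed $s$, $\ \mathrm{OPT}_s=\mathrm{OPT}-o(n+k)$.*

*For unit-demand markets with $n\to\infty$, the same holds with $o(n)$ in both statements.*

*Proof.* Given 2, apply Theorem 4.1, or Theorems 3.2 and 3.3, with $\alpha$ tending to zero slowly enough.

Given 1, fix $s$ and take $\varepsilon=1/(9s)$ and $\delta=\varepsilon^2$. Rename the agents at random and apply Theorem 5.1. Markets with $n\le1/\varepsilon$ have $\mathrm{OPT}\le1/\varepsilon$, so they satisfy 2 trivially. ∎

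### 5.2 How Much Spread Is Needed

**Theorem 5.3.** *Let $\alpha\le10^{-4}$, $\varepsilon\le1/96$ and $0<\delta\le\varepsilon^{10}$. Suppose that an $(\varepsilon,\delta)$-jointly private algorithm has expected welfare at least $\mathrm{OPT}_s-\alpha n$ on all unit-demand markets with values in $\{0,1\}$. Then*
$$s=\Omega\!\left(\frac{\log(1/\delta)}{\alpha\varepsilon^2}\right).$$
*In particular, when $\delta=0$, no $s$ independent of the size of the market suffices.*

*Proof.* Let $L=\ln(1/\delta)$, and set
$$m=\Big\lfloor\frac1{96\varepsilon}\Big\rfloor,\qquad r=\Big\lfloor\frac L{2\varepsilon}\Big\rfloor,\qquad N=mr,\qquad n=k=\Big\lfloor\frac N{16\alpha}\Big\rfloor\ge625N .$$
It suffices to derive a contradiction from $s\le k/48$.

*The market.* Let $t_0=1/(4\sqrt m)$. Each good $j$ is independently *rare* or *common*, with probability $1/2$ each. A rare good has $t_j=t_0$. A common good has $t_j$ uniform in $[t_0,1/2]$.

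Given these parameters, draw independent bits $X_{gj}$ of mean $t_j^2$, for $g\in[m]$. Group $g$ consists of $r$ agents with values $(X_{gj})_j$. The other $k-N$ agents are *spies*, who value every good at $1$.

*The market is thick.* The number of goods that a group likes is binomial with mean at least $k/24$. It falls below $k/48$ with probability at most $e^{-k/192}\le1/16$.

Let each group member who likes at least $k/48$ goods spread one unit evenly over them. The resulting loads $y_j$ are at most $48N/k\le1$. Let each spy spread one unit in proportion to $1-y_j$. This is a fractional matching with entries at most $1/s$, so $\mathbb E\,\mathrm{OPT}_s\ge k-N/16$.

Let $\ell$ be $k$ minus the algorithm's welfare. Then $\mathbb E\ell\le N/16+\alpha k\le N/8$.

*The spies' view is correlated with some group.* Let $A$ be the $N$ lowest-numbered goods that no spy receives. Define $Z_g=\sum_{j\in A}\phi_{gj}$, where
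$$\phi_{gj}=\frac{(1-2t_j)(X_{gj}-t_j^2)}{t_j(1-t_j^2)}\ \text{ for common }j,\qquad\phi_{gj}=2(X_{gj}-t_0^2)\ \text{ for rare }j .$$
Given the parameters, the $\phi_{gj}$ are independent. They have mean zero, variance at most $1$ and absolute value at most $4\sqrt m$.

Let $G_j(t)=\Pr[j\in A\mid t_j=t]$, which is a polynomial in $t$. Differentiating the distribution of column $j$ gives
$$\mathbb E\Big[\mathbf 1[j\in A]\sum_g\phi_{gj}\ \Big|\ j\text{ common},\,t_j=t\Big]=(\tfrac12-t)\,G_j'(t).$$
By integration by parts, the average of the right side over $[t_0,1/2]$ equals
$$\Pr[j\in A\mid j\text{ common}]-\Pr[j\in A\mid j\text{ rare}].$$
So the common goods contribute $\mathbb E|A_{\rm common}|-\mathbb E|A_{\rm rare}|$ to $\mathbb E\sum_gZ_g$.

A good in $A$ that no group likes adds nothing to the welfare, so there are at most $\ell$ such goods. The rare goods therefore contribute at least $2(|A_{\rm rare}|-\ell)-2mt_0^2N$. Altogether,
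$$\mathbb E\sum_gZ_g\ge N-N/4-N/8\ge N/2 .$$
Hence some group $g$ has $\mathbb EZ_g\ge r/2$.

*Privacy forbids this.* Rerun the algorithm with the values of group $g$ resampled, keeping the parameters fixed. Let $\tilde A$ be the resulting set. Given the parameters, $\tilde A$ is independent of the original bits $X_{gj}$. By Bernstein's inequality,
$$\Pr\Big[\sum_{j\in\tilde A}\phi_{gj}>\frac r4\Big]\le\exp\Big(-\frac{r^2/16}{2N+\frac23r\sqrt m}\Big)\le e^{-r/(48m)}\le e^{-2\varepsilon r}.$$
The set $A$ is a function of the spies' outputs. Group privacy over the $r$ members of group $g$ gives
$$\Pr[Z_g>r/4]\le e^{\varepsilon r}(e^{-2\varepsilon r}+r\delta)\le(r+2)\sqrt\delta .$$
Finally, $Z_g\le4m^{3/2}r$, $\ r+2\le L/\varepsilon$ and $\varepsilon^{-5/2}\le\delta^{-1/4}$. Therefore
$$\frac{\mathbb EZ_g}r\le\frac14+4m^{3/2}(r+2)\sqrt\delta\le\frac14+\frac{4L\delta^{1/4}}{940}<\frac12,$$
a contradiction. ∎

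### 5.3 Separation Between Joint Privacy and the Billboard Model

A billboard algorithm publishes an $(\varepsilon,\delta)$-differentially private signal $B$, and agent $i$ receives $d_i(v_i,B)$ for a fixed function $d_i$. Any randomness used by the $d_i$ can be included in $B$.

**Theorem 5.4.** *Let $k=n\ge s$, and let each $v_{ij}$ independently be $1$ with probability $s/n$ and $0$ otherwise. Then $\mathbb E\,\mathrm{OPT}_s\ge(1-1/\sqrt s)\,n$. However, every billboard algorithm with $\varepsilon\le1$ whose output is feasible with probability at least $1-\gamma$ has expected welfare $O(s+n\sqrt{\gamma+\delta})$.*

*Proof.* The matrix $(v_{ij}/s)$ has expected total mass $n$. Each row or column sum has mean $1$ and variance at most $1/s$, so its expected excess over $1$ is at most $1/(2\sqrt s)$. Removing all the excesses proves the first claim.

For the second claim, we may assume that each agent takes either nothing or one good that she likes. Let $H$ be the set of goods taken, and let $H_{-i}$ be the set taken by agents other than $i$. It suffices to bound $\mathbb E|H|$.

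Let $v_i'$ be an independent copy of $v_i$. Exchanging $v_i$ with $v_i'$ and using the privacy of $B$ shows that
$$(B,v_{-i},v_i)\approx_{\varepsilon,\delta}(B,v_{-i},v_i').\tag{9}$$
Define
$$q_{ij}=\Pr_{v_i'}[d_i(v_i',B)=j]\le s/n,\qquad Q_j=\sum_iq_{ij}.$$
These are functions of $B$. Put $\theta=2s/n+\sqrt{\gamma+\delta}$, and call good $j$ *light* if $Q_j\le\theta$.

By (9), the expected number of agents who take light goods is at most
$$e\,\mathbb E\sum_{j\text{ light}}Q_j+n\delta\le e\theta n+n\delta .$$

Next, $\Pr[d_i(v_i,B)\in H_{-i}]\le\gamma$. By (9), $\mathbb E\sum_{j\in H_{-i}}q_{ij}\le e\gamma+\delta$. Each good of $H$ belongs to $H_{-i}$ for all but at most one $i$. Summing over $i$ therefore gives
$$\mathbb E\sum_{j\in H}(Q_j-s/n)_+\le n(e\gamma+\delta).$$
Every good of $H$ that is not light contributes at least $\theta/2$ to this sum. Hence
$$\mathbb E|H|\le e\theta n+n\delta+\frac{2n(e\gamma+\delta)}\theta=O\big(s+n\sqrt{\gamma+\delta}\big).\qquad∎$$

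For constant $\alpha$ and $\varepsilon$, take $\gamma=\delta=n^{-2}$ and $s=\Theta(\log n)$ as in Theorem 3.3. This gives the separation stated in the introduction.

## 6 Conclusion and Open Problems

For gross substitutes valuations, joint privacy is compatible with near-optimal welfare exactly when the market has well-spread near-optimal allocations. Identical copies are one way for this to happen. Reaching the other thick markets requires correlations among the agents' outputs that no billboard can supply.

Two quantitative gaps remain. For matchings, the necessary spread is determined as a function of $\varepsilon$ and $\delta$, but its dependence on $\alpha$ is only known to lie between $1/\alpha$ and $1/\alpha^2$. For gross substitutes, we do not know whether $C_\alpha$ can be polynomial in $1/\alpha$.

Theorem 5.1 and the price stage apply to arbitrary valuations, and gross substitutes enters only through Lemma 4.2. Does $\mathrm{OPT}_s$ still describe the privately achievable welfare when goods can be complements?

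## Appendix A: Proof of Lemma 2.2

**Part 1.** Draw $M$ from the graph, and independently draw $M'$ from the graph with $z$ deleted. The component of $z$ in $M\triangle M'$ is a path starting at $z$. It is trivial if $z$ is free in $M$, and otherwise it starts with an edge of $M$.

Suppose that $u$ is not on this path. Exchange $M$ and $M'$ on the component containing $u$. This is a probability-preserving involution, and it swaps the status of $u$ in the two matchings. Such outcomes therefore contribute nothing to $f_u^z-f_u$. Outcomes in which $u$ is interior to the path also contribute nothing, since both matchings then cover $u$.

If $u$ is the other end of the path, it is free in exactly one of the two matchings. That matching is $M'$ when $u$ is opposite to $z$, and $M$ otherwise. Hence
$$f_u^z-f_u=\pm\Pr[\text{the path ends at }u],$$
with the sign claimed. Summing over $u$ also gives
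$$f_z+\sum_{u\ne z}|f_u^z-f_u|=1.\tag{10}$$

**Part 2.** Classifying matchings by the partner of $u$ gives
$$\frac1{f_u}=1+\sum_{u'}\lambda_{uu'}f_{u'}^u,\qquad\frac1{f_u^z}=1+\sum_{u'\ne z}\lambda_{uu'}f_{u'}^{\{u,z\}} .$$
Subtract, and apply (10) in the graph with $u$ deleted.

**Part 3.** Let $\Phi(\theta)=\ln\mathbb Ee^{\sum_u\theta_uF_u}$. Tilting the distribution by $e^{\sum_u\theta_uF_u}$ gives the monomer–dimer distribution with activities $\lambda_{uz}e^{-\theta_u-\theta_z}$. The derivative $\partial_u\partial_z\Phi$ is the covariance of $F_u$ and $F_z$ under this tilt. By part 1, it is nonpositive for distinct vertices on the same side.

Move the coordinates from $0$ to $\theta_u$ one at a time. All moves have the same sign, so the increment from coordinate $u$ is at most what it would be with the other coordinates at $0$. Hence $\Phi(\theta)\le\sum_u\ln\mathbb Ee^{\theta_uF_u}$. ∎

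## References

- [ABSSU24] M. Aliakbarpour, K. Bairaktari, A. Smith, M. Swanberg, J. Ullman. Privacy in metalearning and multitask learning: modeling and separations. arXiv:2412.12374.
- [BS16] M. Bun, T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. TCC 2016.
- [BUV14] M. Bun, J. Ullman, S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. STOC 2014.
- [CLRRW16] R. Cummings, K. Ligett, J. Radhakrishnan, A. Roth, Z. S. Wu. Coordination complexity: small information coordinating large populations. ITCS 2016.
- [DLLZ25] M. Dinitz, G. Z. Li, Q. C. Liu, F. Zhou. Edge-private matching kernels through local decoding. arXiv:2501.00926.
- [DMNS06] C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
- [DR14] C. Dwork, A. Roth. *The Algorithmic Foundations of Differential Privacy*. 2014.
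- [FY03] S. Fujishige, Z. Yang. A note on Kelso and Crawford's gross substitutes condition. *Math. Oper. Res.* 28, 2003.
- [HHRRW16] J. Hsu, Z. Huang, A. Roth, T. Roughgarden, Z. S. Wu. Private matchings and allocations. *SIAM J. Comput.* 45(6), 2016. arXiv:1311.2828.
- [HHRW16] J. Hsu, Z. Huang, A. Roth, Z. S. Wu. Jointly private convex programming. SODA 2016.
- [HL72] O. Heilmann, E. Lieb. Theory of monomer-dimer systems. *Comm. Math. Phys.* 25, 1972.
- [HNR26] H. B. Hu, D. Nguyen, M. A. Rahimian. Matching under metric privacy. arXiv:2611.31208.
- [HZ18] Z. Huang, X. Zhu. Near optimal jointly private packing algorithms via dual multiplicative weight update. SODA 2018.
- [JS89] M. Jerrum, A. Sinclair. Approximating the permanent. *SIAM J. Comput.* 18, 1989.
- [KC82] A. Kelso, V. Crawford. Job matching, coalition formation, and gross substitutes. *Econometrica* 50, 1982.
- [KK97] J. Kahn, P. M. Kayll. On the stochastic independence properties of hard-core distributions. *Combinatorica* 17, 1997.
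- [KK98] J. Kahn, J. H. Kim. Random matchings in regular graphs. *Combinatorica* 18, 1998.
- [KPRU14] M. Kearns, M. Pai, A. Roth, J. Ullman. Mechanism design in large games: incentives and privacy. ITCS 2014.
- [Mur03] K. Murota. *Discrete Convex Analysis*. SIAM, 2003.
- [SU16] T. Steinke, J. Ullman. Between pure and approximate differential privacy. *J. Privacy and Confidentiality* 7(2), 2016.
- [Tar08] G. Tardos. Optimal probabilistic fingerprint codes. *J. ACM* 55, 2008.
- [YZ25] Y. Yoshida, Z. Zhang. Low-sensitivity matching via sampling from Gibbs distributions. arXiv:2511.16918.
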